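# A short proof that the 24-cell is the four-dimensional parallelohedron of least surface area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaga and Song proved that the regular 24-cell uniquely minimizes surface area among four-dimensional parallelohedra of given volume. We give a short proof, including the equality case. Beyond classical reduction theory, it uses only elementary volume formulas and convexity. It needs neither the three-dimensional truncated octahedron theorem nor an enumeration of weight patterns, and every calculation can be checked by hand.

## 1. Introduction

A *parallelohedron* is a convex polytope that tiles space by translations. For a convex body $P\subset\mathbb R^4$ put
$$\mathcal I(P)=\mathcal H^3(\partial P)/\operatorname{vol}(P)^{3/4}.$$

**Theorem 1** (Novaga–Song [NS]). *Every four-dimensional parallelohedron $P$ satisfies $\mathcal I(P)\ge 2^{11/4}$. Equality holds if and only if $P$ is similar to the regular 24-cell.*

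### Previous work

In the plane the minimizer is the regular hexagon. In three dimensions it is the truncated octahedron, as proved independently by Hales–Song [HS] and Cesaroni–Novaga [CN]. To my knowledge, [NS] contains the only previous proof of Theorem 1. That proof has three heavy components.

1. The principal family of zonotopes is handled by producing a minimizer, using its stationarity, and quoting the three-dimensional theorem [NS, §2].
2. The other families need two sharp three-dimensional inequalities, one for entropy and one for variance. They are used in different parameter ranges [NS, §4].
3. Each range needs its own polynomial estimate. These estimates take nine lemmas and propositions, which reduce to weights in $\{0,1\}$ and work through the resulting cases [NS, §5].

### What is new

We replace all three components.

1. All zonotopal cases follow from one exact recursion over lattice sections, identity (9). No minimizer and no three-dimensional isoperimetric theorem is needed.
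2. A single elementary inequality, Lemma 6, is the only three-dimensional estimate. It serves every family and all parameter values.
3. A three-term identity for quadratic forms gives a closed formula, (13), for the polynomial estimated in [NS, §5]. One direct comparison then suffices, with no cases.

We deduce Theorem 1 from the following inequality. It is proved in [NS], in other notation, for the two nonprincipal cones of lattices. For the principal cone it appears to be new.

**Theorem 2.** *Let $\Lambda\subset\mathbb R^4$ be a lattice. For each pair $\pm v$ of facet vectors of its Voronoi cell, let $\lambda_v/4$ be the fraction of the cell occupied by the two pyramids with apex $0$ over these facets. Then*
$$\prod_{\pm v}|v|^{\lambda_v}\le 2\operatorname{covol}(\Lambda),$$
*with equality if and only if $\Lambda$ is similar to $D_4$.*

Several ideas are retained from [NS]:

- the functional $\Phi$ below and its relation to surface area (their compensated entropy is $\log4-\Phi$);
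- the facet formulas and the sign-cube coordinates;
- differentiation in a largest weight, followed by Jensen's inequality;
- inequalities (6) and (7), which occur in the proof of [NS, Proposition 4.1]; compare [CN, §5].

Everything we use from these papers is proved here. We do not treat the stability results of [NS].

### Classical input

We quote two classical facts.

**Fact I** (Venkov, McMullen [Mc], Delaunay [De]; see also [DG]). Every four-dimensional parallelohedron is an affine image of the Voronoi cell of a lattice.

**Fact II** (Voronoi [Vo], Korkine–Zolotareff [KZ]; see [Ma, Chapters 6–7]). Every positive definite quadratic form on $\mathbb Z^d$ equals $\sum_a x_a(a\cdot v)^2$, where $x_a\ge0$ and $a$ runs over the minimal vectors of some perfect form. Up to equivalence and scale, the perfect forms are $A_3$ for $d=3$, and $A_4$ and $D_4$ for $d=4$.

## 2. From surface area to a lattice functional

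Let $\Lambda\subset\mathbb R^d$ be a lattice of covolume $\delta$, and let $H$ be a positive definite matrix. Write $H[v]=v^{\mathsf T}Hv$ and $\Delta=\delta^2\det H$. The *cell* of $(\Lambda,H)$ is
$$C=\{\xi:\ \xi\cdot v\le \tfrac12H[v]\ \text{ for all }v\in\Lambda\}.$$
It is the image under $H^{1/2}$ of the Voronoi cell of $H^{1/2}\Lambda$, so $\operatorname{vol}C=\Delta/\delta$.

For $v\ne0$, let $F_v$ be the face on which $\xi\cdot v=\frac12H[v]$, and put
$$c_v=\frac{\delta\,\mathcal H^{d-1}(F_v)}{|v|},\qquad \lambda_v=\frac{c_vH[v]}{\Delta}.$$
These vanish unless $F_v$ is a facet. Sums over $v$ always contain one vector from each pair $\pm v$. A facet $F_v=C\cap(C+Hv)$ is symmetric about $Hv/2$. The divergence theorem for linear vector fields therefore gives
$$\sum_v c_v\,vv^{\mathsf T}=\Delta H^{-1}.\tag{1}$$

Define
$$\Phi=\sum_v\lambda_v\log H[v]-\log\Delta .$$
Here $\lambda_v/d$ is the volume fraction of the pyramids over $\pm F_v$. In particular $\sum\lambda_v=d$, and $\Phi$ depends only on the similarity class of $H^{1/2}\Lambda$. Theorem 2 says that $\Phi\le\log4$ when $d=4$, with equality only for $D_4$. For $D_4$ itself, $\Phi=4\log2-\log4=\log4$.

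The next lemma is the standard Gaussian case of Ball's geometric Brascamp–Lieb inequality [Ba].

**Lemma 3.** *Suppose $H$ is positive definite and $\sum_i\gamma_iu_iu_i^{\mathsf T}=H^{-1}$, with $\gamma_i\ge0$ and $u_i\ne0$. Put $\lambda_i=\gamma_iH[u_i]$. Then for every positive definite $Q$,*
$$\sum_i\lambda_i\log H[u_i]-\log\det H\le\sum_i\lambda_i\log Q[u_i]-\log\det Q .$$

*Proof.* After changing coordinates and rescaling the $u_i$, we may assume that $H=I$, $|u_i|=1$ and $\sum\lambda_iu_iu_i^{\mathsf T}=I$. Concavity of the logarithm, applied in an eigenbasis of $Q$, gives $\log Q[u_i]\ge u_i^{\mathsf T}(\log Q)u_i$. Hence $\sum\lambda_i\log Q[u_i]\ge\operatorname{tr}\log Q=\log\det Q$. ∎

**Theorem 2 implies Theorem 1.** By Fact I we may assume that $P=LC$, where $H=I$, $\delta=1$ and $|\det L|=1$. The facet $LF_v$ has area $\lambda_v|L^{-\mathsf T}v|/|v|^2$. Lemma 3 with $Q=L^{-1}L^{-\mathsf T}$ gives
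$$\prod_v|L^{-\mathsf T}v|^{\lambda_v}\ge\prod_v|v|^{\lambda_v}=e^{\Phi/2}.$$
By the weighted AM–GM inequality,
$$\mathcal I(P)=2\sum_v\lambda_v\frac{|L^{-\mathsf T}v|}{|v|^2}\ge8\prod_v\Bigl(\frac{|L^{-\mathsf T}v|}{|v|^2}\Bigr)^{\lambda_v/4}\ge8e^{-\Phi/8}\ge2^{11/4}.$$

If equality holds, then $\Lambda$ is similar to $D_4$, and equality in AM–GM makes $Q$ constant on its facet vectors. In suitable orthonormal coordinates these are a common multiple of the vectors $\pm e_i\pm e_j$. So $Q$ is scalar, $L$ is orthogonal, and $P$ is a regular 24-cell. Conversely, the regular 24-cell of edge $1$ has volume $2$ and surface area $8\sqrt2$, so its quotient is $2^{11/4}$. ∎

The rest of the paper proves Theorem 2.

## 3. Cells and their sections

Let $D_4$ be the lattice of integer vectors $(v_0,v_1,v_2,v_3)$ with even coordinate sum. Its *roots* are the vectors $\pm e_i\pm e_j$. The dual lattice is similar to $D_4$, and its minimal vectors up to sign are
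$$\mathcal A=\{e_0,e_1,e_2,e_3\}\cup\{b_\sigma=\tfrac12(1,\sigma_1,\sigma_2,\sigma_3):\ \sigma\in\{\pm1\}^3\}.$$
The Voronoi cell of $D_4$ is the regular 24-cell $C_{24}=\operatorname{conv}(\pm\mathcal A)$. Its edges are parallel to vectors of $\mathcal A$. Its facets are regular octahedra of edge $1$, normal to the roots.

The set $\mathcal A$ consists of three orthonormal *frames*: the $e_i$, and the two parity classes $\sigma_1\sigma_2\sigma_3=\pm1$. Vectors in different frames have inner product $\pm\frac12$. Hence any frame, in any order, can be taken as $e_0,\dots,e_3$ without changing these descriptions.

By Fact II, every lattice of dimension three is isometric to a pair $(\Lambda,H)$ of type (A) below. Every lattice of dimension four is isometric to one of type (A) or (D).

**(A)** $\Lambda=\mathbb Z^d$ and $H=\sum_a x_aaa^{\mathsf T}$ with $x_a\ge0$. Here $a$ runs over the vectors $e_i$ and $e_i-e_j$ ($i<j$) with indices in $\{1,\dots,d\}$. They are the edges $0i$ and $ij$ of the complete graph on $\{0,\dots,d\}$. In this case we put $t=0$.

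**(D)** $\Lambda=D_4$ and $H=tI+\sum_{a\in\mathcal A}x_aaa^{\mathsf T}$ with $t,x_a\ge0$. Each frame has a designated *omitted* vector $m$ with $x_m=0$.

To obtain the form in (D), note that $\sum aa^{\mathsf T}=I$ over each frame, and move the least weight of each frame into $t$.

Let $\mathcal V$ be the set of nonzero vectors of $\{0,1\}^d$ in case (A). In case (D), let it consist of the roots and the three vectors $2m$ with $m$ omitted, up to sign. Then
$$a\cdot v\in\{0,\pm1\}\quad\text{for all }v\in\mathcal V\text{ and all non-omitted }a.\tag{2}$$

**Lemma 4.** *In both cases $C=tC_{24}+\sum_a x_a[-a/2,a/2]$, and all facet vectors lie in $\pm\mathcal V$.*

*Proof.* Call the Minkowski sum $K$. It is full-dimensional because $H$ is positive definite. Since $|n|\le n^2$ for integers $n$, the support function of $K$ is at most $\frac12H[v]$ on $\Lambda$. Thus $K\subset C$. By (2), equality holds on $\mathcal V$. It remains to show that every facet of $K$ is normal to a vector of $\mathcal V$.

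A facet is parallel to $d-1$ independent vectors $a$. In case (A) they form a spanning forest with two components. The indicator vector of the component not containing $0$ is then a normal.

In case (D), take one of the three vectors as $e_0$. The other two project to $e_0^\perp$ along coordinate axes or diagonals $(\pm1,\pm1,\pm1)$. So the normal is a root or a vector $b\in\mathcal A$. The face of $K$ normal to $b$ is a translate of the box generated by the other three vectors of the frame of $b$. It is a facet only if their weights are all positive, and then $b$ is omitted. ∎

### Facet areas

The *weight* of a set of vectors $a$ is the product of their $x_a$. Adding a segment to a convex body increases its volume by the length of the segment times the volume of the projection along it. Iterating this rule gives each $c_v$ as a polynomial in $t$ and the weights.

In case (A), let $v$ be the indicator vector of $U$. Each spanning forest with components $U$ and $U^c$ is a basis of $\mathbb Z^d\cap v^\perp$, which has covolume $|v|$. So $c_v$ is the total weight of these forests. Also, $H[v]$ is the sum of the weights of the edges leaving $U$. By the matrix-tree theorem, $\Delta$ is the total weight of the spanning trees. For a random spanning tree, chosen with probability proportional to its weight, we get
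$$\lambda_v=\Pr(\text{exactly one edge of the tree leaves }U).\tag{3}$$

In case (D), $c_{2m}$ is the product of the other three weights in the frame of $m$. For a root $v$,
$$c_v=\tfrac23t^3+t^2\sum_a x_a+t\sum_{\{a,b\}}(1+\mathbf 1_{a\perp b})\,x_ax_b+\sum_{\{a,b,c\}\text{ independent}}x_ax_bx_c.\tag{4}$$
The sums use the six vectors of $\mathcal A$ orthogonal to $v$, which are the edge directions of the octahedron. To check (4), use $c_v=\sqrt2\,\mathcal H^3(F_v)$ and the following data for the octahedron of edge $1$:

- its volume is $\sqrt2/3$, and its projection along an edge has area $1/\sqrt2$;
- two edge vectors at $60^\circ$ span area $\sqrt3/2$, and the width normal to them is $\sqrt{2/3}$;
- two orthogonal edge vectors span area $1$, and the width normal to them is $\sqrt2$;
- three independent edge vectors span volume $1/\sqrt2$.

### Sections

Let $d=4$. Write $\Delta_a$ and $\Phi_a$ for the invariants of the three-dimensional lattice $\Lambda_a=\Lambda\cap a^\perp$, equipped with the restriction of $H$. Write $\partial_a=\partial/\partial x_a$.

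**Lemma 5.** *If $x_a>0$, then $\Delta_a=\partial_a\Delta=\Delta\,H^{-1}[a]$, and*
$$\sum_v(\partial_ac_v)\,H[v]\log H[v]=\Delta_a(\Phi_a+\log\Delta_a).\tag{5}$$

*Proof.* Let $\pi$ be the orthogonal projection onto $a^\perp$. A facet of $\pi C$ is the image of a face of $C$ with normal orthogonal to $a$. That face has a segment parallel to $a$ as a summand, so it is a facet $F_v$ with $v\in\Lambda_a$. Hence $\pi C$ is the cell of $\Lambda_a$. Since $a$ is primitive in the dual lattice, $\Lambda_a$ has covolume $\delta|a|$.

Increasing $x_a$ adds a segment parallel to $a$ to $C$ and to each $F_v$ with $v\perp a$. It only translates the other $F_v$. Therefore $\partial_a\Delta=\delta|a|\,\mathcal H^3(\pi C)=\Delta_a$. Likewise, for $v\perp a$,
$$\partial_ac_v=\delta|a|\,\mathcal H^2(\pi F_v)/|v|,$$
which is the coefficient $c_v$ of the lattice $\Lambda_a$. For the other $v$ we have $\partial_ac_v=0$. So (5) is the definition of $\Phi_a$. Finally, $\partial_a\Delta=\Delta H^{-1}[a]$ is Jacobi's formula. ∎

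## 4. Three-dimensional lattices

Consider type (A) with $d=3$. A spanning tree of $K_4$ is either a star or a path, and a path contains exactly one of the three perfect matchings. Let $q$ be the probability that the random tree is a star. Let $p_i$ be the probability that it contains the $i$-th matching. Then $q+p_1+p_2+p_3=1$.

**Lemma 6.** *For each $i$,*
$$\Phi\le\log2+\tfrac19\min\{\tfrac12,\ q+p_i\}.$$
*In particular, every three-dimensional lattice has $\Phi\le\log2+\frac1{18}$.*

*Proof.* By continuity we may assume that all weights are positive.

*Step 1: a constraint on the probabilities.* Label the vertices $1,\dots,4$, and let the matchings be $12|34$, $13|24$, $14|23$ in this order. Let $\alpha_k$ be the geometric mean of the two weights in matching $k$. We can write $x_{ij}=\alpha_k\omega_i\omega_j$ for each edge $ij$ of matching $k$, with $\omega_i>0$ and $\omega_1\omega_2\omega_3\omega_4=1$. Indeed, take $\omega_1^2=x_{12}x_{13}x_{14}/(\alpha_1\alpha_2\alpha_3)$ and solve for the other $\omega_j$ on the edges $1j$.

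The stars have total weight $\alpha_1\alpha_2\alpha_3\sum\omega_i^2$. The trees containing matching $1$ have total weight
$$\alpha_1^2\bigl(\alpha_2(\omega_1\omega_3+\omega_2\omega_4)+\alpha_3(\omega_1\omega_4+\omega_2\omega_3)\bigr)\le\tfrac12\alpha_1^2(\alpha_2+\alpha_3)\sum\omega_i^2 .$$
Thus $2p_1/q\le\alpha_1/\alpha_2+\alpha_1/\alpha_3$, that is,
$$\frac q{q+2p_1}\ge\frac{\alpha_1^{-1}}{\alpha_1^{-1}+\alpha_2^{-1}+\alpha_3^{-1}}.$$
Adding the three such inequalities gives $\sum_i q/(q+2p_i)\ge1$. Clearing denominators and using $q+\sum p_i=1$, we obtain
$$4p_1p_2p_3\le q^2.\tag{6}$$

*Step 2: a comparison form.* Let $Q$ be the form of type (A) with weight $k_i=(q+2p_i)/(2+q)$ on both edges of matching $i$. Since $\sum k_i=1$, we have $Q[v]=1$ on the four one-vertex cuts. On the cut separating the two edges of matching $i$, its value is
$$g_i=2(1-k_i)=\frac{4(1-p_i)}{2+q},$$
and $\lambda_v=p_i$ by (3). The $g_i$ are also the nonzero eigenvalues of the weighted graph Laplacian, so $\det Q=g_1g_2g_3/4$. Lemma 3 and (1) give
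$$\Phi\le\log4-\sum_i(1-p_i)\log g_i.\tag{7}$$

Relabel so that $p=p_1$ is the least of the $p_i$, and put $r=p+q$. It suffices to prove the lemma for $i=1$. We have $p\le\frac14$, since otherwise $q<\frac14$ and (6) would fail.

The inequality $(1+u)\log(1+u)+(1-u)\log(1-u)\ge u^2$ gives Pinsker's bound
$$\eta(\alpha,\beta):=\alpha\log\frac{2\alpha}{\alpha+\beta}+\beta\log\frac{2\beta}{\alpha+\beta}\ge\frac{(\alpha-\beta)^2}{2(\alpha+\beta)}.$$
Since $(1-p_2)+(1-p_3)=1+r$, the sum in (7) equals
$$(1-p)\log2+\eta(1-p,\,1+r)+\eta(1-p_2,\,1-p_3).$$
Hence
$$\Phi-\log2\le p\log2-\frac{(r+p)^2}{2(2+r-p)}-\frac{(p_2-p_3)^2}{2(1+r)}.\tag{8}$$

*Step 3: reduction to one variable.* Put $w=\min\{r,\sqrt p\}$, so that $w\le\min\{\frac12,r\}$. By (6),
$$p(p_2-p_3)^2\ge p(1-r)^2-(r-p)^2=(1-p)(p-r^2).$$
As $p\le\frac14$, this gives $(p_2-p_3)^2\ge3\max\{p-r^2,0\}=3(p-w^2)$. The last fraction in (8) is therefore at least $\frac34(p-w^2)\ge(p-w^2)\log2$.

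The first fraction in (8) increases in both $r$ and $p$ on $[0,1]^2$. It is therefore at least
$$\frac{(w+w^2)^2}{2(2+w-w^2)}\ge\tfrac29w^2(1+w)^2\ge w^2\bigl(\tfrac16+\tfrac23w\bigr).$$
Both inequalities here follow from $(w-\frac12)^2\ge0$. Since $\log2<\frac7{10}$, we conclude that
$$\Phi-\log2\le w^2\bigl(\tfrac7{10}-\tfrac16-\tfrac23w\bigr)=\tfrac23w\cdot w\bigl(\tfrac45-w\bigr)\le\tfrac8{75}w\le\tfrac19w.\qquad∎$$

## 5. Zonotopes

**Proposition 7.** *If $d=4$ and $t=0$, in case (A) or (D), then $\Phi<\log4$.*

*Proof.* Sums over $a$ run over the positive weights. Put $\rho_a=x_aH^{-1}[a]$, so that $\sum\rho_a=\operatorname{tr}(H^{-1}H)=4$.

Each $c_v$ is a homogeneous cubic in the weights, so $\sum_ax_a\partial_ac_v=3c_v$. Multiply (5) by $x_a/\Delta$ and sum over $a$. This gives
$$3(\Phi+\log\Delta)=\sum_a\rho_a(\Phi_a+\log\Delta_a).$$
Substituting $\Delta_a=\Delta H^{-1}[a]$, we obtain the recursion
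$$3\Phi=\sum_a\rho_a\Phi_a+\Bigl(\sum_a\rho_a\log H^{-1}[a]+\log\Delta\Bigr).\tag{9}$$

Apply Lemma 3 to $\sum x_aaa^{\mathsf T}=H$, with $H^{-1}$ in place of $H$. If $Q$ is positive definite and $Q[a]=1$ for all non-omitted $a$, then the bracket in (9) is at most $\log(\delta^2/\det Q)$.

In case (A), take $Q$ with diagonal entries $1$ and all other entries $\frac12$. Then $\delta^2/\det Q=16/5$.

In case (D), take $Q=\frac34I+\frac12\sum_{j=1}^3m_jm_j^{\mathsf T}$, where the $m_j$ are the omitted vectors. Since $m_i\cdot m_j=\pm\frac12$ for $i\ne j$,
$$\det Q=\bigl(\tfrac34\bigr)^4\det\bigl(I_3+\tfrac23(m_i\cdot m_j)_{i,j}\bigr)=\bigl(\tfrac34\bigr)^4\,\frac{110\pm2}{27}\ge\frac{81}{64}.$$
So $\delta^2/\det Q\le256/81<16/5$.

In both cases, Lemma 6 now gives
$$3\Phi\le4\bigl(\log2+\tfrac1{18}\bigr)+\log\tfrac{16}5=3\log4+\tfrac29-\log\tfrac54<3\log4,$$
because $\log\frac54=\log\frac{1+1/9}{1-1/9}>\frac29$. ∎

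## 6. Cells with a 24-cell summand

It remains to treat case (D) with $t>0$. Fix $t$ and the omitted vectors, and regard
$$f=\Delta\,(\Phi-\log4)$$
as a smooth function of the other nine weights $x\in[0,\infty)^9$. We know that $f(0)=0$.

**Proposition 8.** *If $x_a>0$ is a largest weight, then $\partial_af<0$.*

This finishes the proof of Theorem 2. At any $x\ne0$, decreasing a largest weight increases $f$. So the maximum of $f$ on any cube $[0,R]^9$ is attained only at $0$. Hence $\Phi<\log4$ unless $H=tI$.

*Proof.* Since $f$ is homogeneous in $(t,x)$, we may assume that $x_a=1$. Choose coordinates in which $a=e_0$ and $e_3$ is omitted. Write $x_i$ for the weight of $e_i$ and $y_\sigma$ for the weight of $b_\sigma$. All weights lie in $[0,1]$, and $x_3=0$. The cube $\{\pm1\}^3$ has two omitted vertices, one of each parity. Thus
$$s:=\sum_\sigma y_\sigma\le6,\qquad H[e_i]=t+x_i+s/4 .$$

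For $i=1,2,3$ define two sums over unordered pairs of vertices:

- $E_i=\sum y_\sigma y_\tau$ over the four pairs that *differ* only in coordinate $i$;
- $G_i=\sum y_\sigma y_\tau$ over the four pairs that *agree* only in coordinate $i$.

In each sum the four pairs are disjoint, so $E_i,G_i\le s/2$.

*Step 1: the derivative.* By (2), we can choose the sign of each $v\in\mathcal V$ so that $a\cdot v\in\{0,1\}$. Let $\sum'$ denote summation over those with $a\cdot v=1$. Put
$$\ell=\sum\nolimits'\lambda_v,\qquad Y=\Delta(2-\ell).$$
By (1) and Lemma 5, $\sum'c_v=\Delta_a$. Differentiate $\Delta\Phi=\sum c_vH[v]\log H[v]-\Delta\log\Delta$, using (5) and $\partial_aH[v]=(a\cdot v)^2$. By Jensen's inequality,
$$\frac{\partial_a(\Delta\Phi)}{\Delta_a}=\Phi_a+\sum\nolimits'\frac{c_v}{\Delta_a}\log\frac{\Delta_aH[v]}{\Delta}\le\Phi_a+\log\ell .$$
Since $\log\ell\le\log2+(\ell-2)/2$, it follows that
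$$\frac{\partial_af}{\Delta_a}\le\Phi_a-\log2-\frac Y{2\Delta}.\tag{10}$$

*Step 2: the section.* On $\Lambda_a$ we have
$$H[v]=x_1v_1^2+x_2v_2^2+\sum_{\epsilon,\epsilon'=\pm1}z_{\epsilon\epsilon'}\Bigl(\frac{\epsilon v_1+\epsilon'v_2+v_3}2\Bigr)^2,$$
where $z_{\epsilon\epsilon'}=t+y_\sigma+y_{-\sigma}$ for $\sigma=(\epsilon,\epsilon',1)$. The six linear forms here generate the dual of $\Lambda_a$. They are the pairwise differences of the four forms
$$\tfrac12v_1,\qquad-\tfrac12v_1,\qquad\tfrac12(v_3+v_2),\qquad\tfrac12(v_3-v_2).$$
So this is a presentation of type (A), with weights $x_1,x_2$ on a perfect matching.

Let $M$ be the total weight of the trees that contain this matching or are stars:
$$M=x_1x_2\sum z_{\epsilon\epsilon'}+x_1(z_{++}z_{+-}+z_{-+}z_{--})+x_2(z_{++}z_{-+}+z_{+-}z_{--}).$$
Expanding gives $M=M_0+M_1t+M_2t^2$, where
$$\begin{aligned}M_0&=x_1x_2s+x_1(E_2+G_2)+x_2(E_1+G_1),\\ M_1&=4x_1x_2+(x_1+x_2)s,\\ M_2&=2(x_1+x_2).\end{aligned}$$
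Since $E_i+G_i\le s$ and $2x_1x_2\le x_1+x_2\le2$,
$$M_0\le2M_1,\qquad M_1\le M_2+2s,\qquad M_2\le4.\tag{11}$$

Lemma 6 gives $\Phi_a-\log2\le M/(9\Delta_a)$. By Cauchy–Schwarz,
$$\Delta/\Delta_a=1/H^{-1}[a]\le H[a]\le t+\tfrac52.$$
In view of (10), it suffices to prove
$$9Y>(5+2t)M.\tag{12}$$

*Step 3: a closed formula for $Y$.* Equation (1) gives $\sum'c_v\,a^{\mathsf T}Hv=\Delta$. Since $2a^{\mathsf T}Hv-H[v]=H[a]-H[v-a]$, we obtain
$$Y=\sum\nolimits'c_v\bigl(H[a]-H[v-a]\bigr).$$
This sum has eight terms. For the six roots $v=e_0\pm e_i$, the bracket equals $1-x_i$.

The other two vectors are $v=(1,\mu)$, where $\mu$ is an omitted vertex. We have $y_\mu=0$, and $(\sigma\cdot\mu)^2=1$ for $\sigma\ne\pm\mu$. Therefore
$$H[v-a]=3t+x_1+x_2+s/4+2y_{-\mu},$$
and the bracket equals $1-x_1-x_2-2t-2y_{-\mu}$. The other three vertices with the parity of $\mu$ are the neighbours of $-\mu$ in the cube. So $c_v$ is the product $n_\mu$ of their weights.

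Put $W_i=c_{e_0+e_i}+c_{e_0-e_i}$. Summing over the two omitted vertices, put $N=\sum_\mu n_\mu$ and $S=\sum_\mu y_{-\mu}n_\mu$. Then
$$Y=(1-x_1)W_1+(1-x_2)W_2+W_3+(1-x_1-x_2-2t)N-2S.\tag{13}$$

*Step 4: the comparison.* The vectors of $\mathcal A$ orthogonal to $e_0\pm e_3$ are $e_1$, $e_2$ and the $b_\sigma$ with $\sigma_3=\mp1$. Let $T$ be the total weight of the triples of vertices lying in one of these two faces of the cube. Formula (4) gives
$$\begin{aligned}W_3={}&\tfrac43t^3+(M_2+s)t^2+(M_1+E_1+E_2+2G_3)t\\&+x_1x_2s+x_1(E_2+G_3)+x_2(E_1+G_3)+T.\end{aligned}$$
Hence
$$W_3\ge\tfrac43t^3+st^2+M-x_1G_2-x_2G_1+(x_1+x_2+2t)G_3+T.$$
The same formula with the indices permuted gives $W_1\ge x_2G_1$ and $W_2\ge x_1G_2$. Substituting in (13),
$$\begin{aligned}Y\ge{}&\tfrac43t^3+st^2+M-x_1x_2(G_1+G_2)\\&+(x_1+x_2+2t)(G_3-N)+(N+T-2S).\end{aligned}\tag{14}$$

Fix an omitted vertex $\mu$. Let $\alpha,\beta,\gamma$ be the weights of the neighbours of $-\mu$ in directions $1,2,3$, so that $n_\mu=\alpha\beta\gamma$. Then $\alpha\beta$ is a term of $G_3$, and $y_{-\mu}\alpha\beta$ is a term of $T$. The two choices of $\mu$ give different terms, because they have opposite parities. All weights are at most $1$, so
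$$S\le N\le G_3,\qquad S\le T.$$
Thus the second line of (14) is nonnegative.

The parity class of $\mu$ contributes to $G_1+G_2$ exactly
$$(\alpha+\beta)\gamma\le\min\{\alpha+\beta,\,2\gamma\}\le\tfrac23(\alpha+\beta+\gamma).$$
So $G_1+G_2\le\frac23s$, and consequently
$$x_1x_2(G_1+G_2)\le\tfrac25x_1x_2(s+G_1+G_2)\le\tfrac25M_0\le\tfrac49M_0.$$
Now (14) gives $9Y\ge12t^3+9st^2+9M-4M_0$. By (11),
$$\begin{aligned}9Y-(5+2t)M&\ge(4M_1-2M_0)\,t+(9s+4M_2-2M_1)\,t^2+(12-2M_2)\,t^3\\&\ge4t^3>0.\end{aligned}$$
This is (12). ∎

Propositions 7 and 8 cover all four-dimensional lattices. This proves Theorem 2, and with it Theorem 1.
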